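\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Recognizing the KdV and mKdV equations\\ under arbitrary invertible changes of variables
\par}

{\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
Popovych and Vaneeva [{\it Commun.\ Nonlinear Sci.\ Numer.\ Simulat.}, 2010, {\bf 15}, 3887--3899]
determined which equations in two variable-coefficient classes are reduced
to the standard KdV and mKdV equations by point transformations.
We remove the restrictions on both the equations and the transformations.
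For an arbitrary system of partial differential equations in two independent variables,
we give necessary and sufficient conditions of local equivalence to the KdV or mKdV equation
under invertible differential substitutions of any order.
The conditions are checked without integration,
and all reducing transformations are found by four and three quadratures, respectively.
For the entire class of third order evolution equations they are explicit formulas in the right-hand side.
We also characterize the systems that are equivalent to scalar evolution equations of order $n\geqslant2$,
and prove that equivalence of an algebraic system to any given rational equation of this kind is decidable.
}\par\vspace{3mm}}

\section{Introduction}

Many published exact solutions of generalized Korteweg--de Vries equations are solutions of the standard KdV and mKdV equations
\begin{equation}\label{Standard}
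u_t=u_{xxx}+uu_x,\qquad u_t=u_{xxx}+\varepsilon u^2u_x,\quad \varepsilon=\pm1,
\end{equation}
written in other variables.
Before a new model is studied, it is therefore useful to test whether it is one of these equations in disguise.

Such tests for particular classes go back to~\cite{Grimshaw,WG}.
Popovych and Vaneeva~\cite{PV} obtained them for the classes
\begin{gather}
u_t+fuu_x+gu_{xxx}+hu+(p+qx)u_x+kx+l=0,\label{vcKdV}\\
u_t+fu^2u_x+gu_{xxx}+hu+(p+qx)u_x+kuu_x+l=0,\label{vcmKdV}
\end{gather}
whose seven coefficients depend on~$t$, with $fg\ne0$.
They also remarked that coefficients depending on $(t,x)$ can be treated analogously in the KdV case.
Transformations in further classes were described in~\cite{OBP,VKS,VP} and, recently, in~\cite{BL,Vinnichenko}.
Cartan's method was applied to the equations $u_{xxx}=u_t+Q(u,u_x)$ in~\cite{HN},
and integrable nonautonomous equations with leading coefficient independent of~$u$ and its derivatives
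were reduced to standard forms in~\cite{Bilge,GK}.

In these works the equation is given in a special evolution form, and the invertible transformations are point or contact ones.
A general invertible change of variables can involve derivatives of any order
and can alter the order of a system and the number of its unknown functions.
Neither the direct method nor Cartan's method applies to it until its order is bounded.
We obtain the following results, which to our knowledge are new.
\begin{enumerate}\itemsep=0ex
\item
A criterion for a system in two independent variables to be equivalent, in this widest local sense,
to a scalar evolution equation of order $n\geqslant2$,
with a computable bound on the order of the transformation (Theorem~\ref{ThEvol}).
\item
An algorithm deciding the equivalence of an algebraic system to a given rational scalar evolution equation
of order $n\geqslant2$ (Theorem~\ref{ThDecide}).
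\item
Criteria for the equivalence of an arbitrary system to each of the equations~\eqref{Standard},
together with all reducing transformations (Theorem~\ref{ThKdV}).
Corollary~\ref{CorExplicit} writes them out for all equations $u_t=H(t,x,u,u_x,u_{xx},u_{xxx})$.
The criteria of~\cite{PV} are special cases.
\end{enumerate}

Several ideas are borrowed.
Equivalence of unrestricted order is Cartan's absolute equivalence.
He found when an underdetermined system of ordinary differential equations with one arbitrary function
is trivial in this sense~\cite{Cartan}; see~\cite{CT,Kruglikov} for related work on partial differential equations.
Finding a basis of the module of contact forms and then testing its integrability is a method of control theory~\cite{AMP}.
For single second order parabolic equations, contact reducibility to evolution form was characterized in~\cite{BG,McMillan}.
The normalization of the two leading coefficients of an evolution equation by means of its first canonical densities
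is standard in the symmetry approach~\cite{MSS}.

Section~\ref{SecGeneral} treats transformations to evolution equations of any order,
and Section~\ref{SecKdV} treats the KdV and mKdV equations.
Section~\ref{SecExamples} contains examples of equivalence and of each obstruction to evolution form.
The scope of the results is discussed in the conclusion.

\section{Admissible transformations between general systems\\ and evolution equations}\label{SecGeneral}

We first fix the notions used. All objects are analytic and all considerations are local.
A \emph{system} is a formally integrable system of differential equations, of any order,
for finitely many functions~$w^\alpha$ of two variables $y^1$, $y^2$.
We consider it near a regular point and identify it with its infinite prolongation~$\E$,
on which $y^1$, $y^2$ and the parametric derivatives are coordinates.
Each function or form involves finitely many coordinates.
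We pass to nonempty open subsets whenever necessary, and thus treat functions as elements of a field~$K$.

\emph{Total vector fields} are the $K$-linear combinations of the total derivatives $D_1$, $D_2$.
\emph{Contact forms} are the 1-forms annihilating them, and $\C$ is the space of these forms.
A total field~$Z$ acts on~$\C$ by the Lie derivative, $Z\theta=i_Zd\theta$.
This makes $\C$ a left module over the ring $\D=K[D_1,D_2]$.
It is generated by the forms $\theta^\alpha=dw^\alpha-w^\alpha_i\,dy^i$, and its relations are the linearized equations.

Two systems are \emph{equivalent} if open subsets of them are related by an invertible map preserving contact forms,
i.e., by a Lie--B\"acklund isomorphism.
Such a map expresses the new independent and dependent variables via the old ones and their derivatives
up to some finite order, and so does its inverse.
Point and contact transformations are particular cases.

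For an evolution equation $u_t=H$ we write $u_k=D_x^ku$ and $F_k=\p F/\p u_k$ for a function~$F$ of $t,x,u,u_1,\dots$.

Let $t$, $x$, $u$ be functions on~$\E$ with $(dt\wedge dx)(D_1,D_2)\ne0$.
Let $D_t$, $D_x$ be the total fields dual to $dt$, $dx$, and put
\begin{equation}\label{theta}
\theta=du-(D_xu)\,dx-(D_tu)\,dt,\quad\mbox{so that}\quad D_x^k\theta=du_k-u_{k+1}\,dx-(D_tu_k)\,dt.
\end{equation}
If the forms $D_x^k\theta$ are a basis of~$\C$, then $dt,dx,du,du_1,\dots$ are a basis of all 1-forms.
Hence $t,x,u,u_1,\dots$ are functionally independent, and $y^i$, $w^\alpha$ and $H:=D_tu$ are functions of finitely many of them.
The prolonged expressions for $y^i$ and~$w^\alpha$ invert the map from~$\E$ to the equation $u_t=H$.
This gives the following statement.

\begin{lemma}\label{LemCoord}
If the forms $D_x^k\theta$, $k\geqslant0$, are a basis of~$\C$, then $(t,x,u)$ is an equivalence
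of~$\E$ to an evolution equation $u_t=H$, and $D_t\theta=\sum_kH_kD_x^k\theta$.
\end{lemma}

\subsection{Reducibility to evolution form}

We introduce three conditions. Each of them holds for an evolution equation of order $n\geqslant2$
with $X=D_x$, $Y=D_t$, $\omega=\theta$ and $\tau=dt$.

\begin{description}
\item[(I)]
There are independent total fields $X$, $Y$ and a form $\omega\in\C$ such that
the forms $\omega_k=X^k\omega$, $k\geqslant0$, are a basis of~$\C$ and
$Y\omega=\sum_{k=0}^nh^k\omega_k$, where $h^k\in K$, $h^n\ne0$ and $n\geqslant2$.
\end{description}

The \emph{height} of a nonzero contact form is the largest~$k$ such that $\omega_k$ occurs in it.
The identity $Y\omega_{k+1}=X(Y\omega_k)+[Y,X]\omega_k$ shows by induction that $Y\omega_k$ has height $k+n$.
Thus a nonzero total field~$Z$ raises every height by exactly~$j$,
where $j=1$ if $Z$ is proportional to~$X$ and $j=n$ otherwise.
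If $\zeta$ has height~$i$, the forms $Z^k\zeta$ have the distinct heights $i+kj$, so they span~$\C$ only when $i=0$ and $j=1$.
Therefore, \emph{$X$ and~$\omega$ are unique up to nonzero factors, and $n$ is unique.}

For $g\in K$ and $\alpha\in\C$, the equation $(X-g)\gamma=\alpha$ has at most one solution $\gamma\in\C$.
Cancelling the highest terms one at a time either gives this solution or leaves a nonzero remainder of height zero,
in which case there is none. We call this procedure \emph{division}.

\begin{description}
\item[(II)]
There is a 1-form $\tau$ such that $\tau(X)=0$, $\tau(Y)\ne0$ and $i_Xd\tau$ is a multiple of~$\tau$.
\end{description}

This property is not affected by rescaling~$\tau$, so let $\tau(Y)=1$.
Take any $\tau_0$ with $\tau_0(X)=0$, $\tau_0(Y)=1$, and write $i_Xd\tau_0=g\tau_0+\alpha$ with $\alpha\in\C$.
Then $\tau=\tau_0+\gamma$, $\gamma\in\C$, satisfies~(II) if and only if
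\begin{equation}\label{tau}
(X-g)\gamma=-\alpha.
\end{equation}
So (II) is checked by division, and $\tau$ is unique up to a factor.

Moreover, $\tau$ is integrable.
Indeed, $i_Xd\tau=g\tau$ implies that $d\tau$ is congruent modulo~$\tau$ to a form $\Omega\in\Lambda^2\C$.
Since $L_X\tau=g\tau$ and $L_Xd\tau=dg\wedge\tau+g\,d\tau$, we have $L_X\Omega=g\Omega$.
Suppose that $\Omega\ne0$ and that $\omega_k$ is the highest basis form in it.
Then $\Omega=\omega_k\wedge\zeta+\Omega'$, where $\zeta\ne0$ and $\Omega'$ involve only lower basis forms.
The form $L_X\Omega$ contains the term $\omega_{k+1}\wedge\zeta$ and no other term with~$\omega_{k+1}$, which is a contradiction.
Hence $\Omega=0$, and by the Frobenius theorem $\tau$ is a multiple of~$dt$ for a function~$t$.
From now on, $\equiv$ denotes congruence modulo~$dt$.

\begin{description}
\item[(III)]
$\tau\wedge\omega\wedge\omega_1\wedge d\omega=0$.
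\end{description}

This condition means that $d\omega$ is divisible by~$\omega_1$ modulo $\tau$ and~$\omega$,
and so $\omega\wedge d\omega\wedge d\omega\equiv0$.
At the same time, $i_X(\omega\wedge d\omega)=-\omega\wedge\omega_1\not\equiv0$.
Pfaff's theorem, with $t$ as a parameter, gives independent functions $t,x,u,u'$ and a factor~$\mu$ such that
$\mu\omega\equiv du-u'dx$.
The functions $Xx$, $Xu$, $Xu'$ are not all zero because $i_X(\omega\wedge d\omega)\not\equiv0$, and $Xu=u'Xx$.
If $Xx=0$, we replace $(x,u,u')$ by $(u',xu'-u,x)$. We can thus assume that $Xx\ne0$.
Now $D_x$ is proportional to~$X$. The difference of $\mu\omega$ and the form~\eqref{theta}
is both a contact form and a combination of $dt$ and~$dx$, so it vanishes.
Lemma~\ref{LemCoord} shows that $\E$ is equivalent to an evolution equation of order~$n$.

Finally, for an evolution equation the span of $dt$, $dx$, $du$, $du_1$ has an intrinsic description.
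It is the span of $\tau$, $\omega$ and the forms $i_Zd\omega$, where $Z$ runs through all vector fields with $\tau(Z)=\omega(Z)=0$.
Together with the uniqueness of $\tau$ and~$\omega$, this completes the proof of the first result.

\begin{theorem}\label{ThEvol}
A system is equivalent to a scalar evolution equation of order $n\geqslant2$ if and only if it satisfies {\rm(I)--(III)}.
For every such equivalence, the functions $t$, $x$, $u$, $u_x$ depend only on
the finitely many coordinates that occur in $\tau$ and~$\omega$.
\end{theorem}

In particular, an equivalence between two such evolution equations has $\tilde t=T(t)$,
and $\tilde x$, $\tilde u$, $\tilde u_{\tilde x}$ depend only on $(t,x,u,u_1)$.
These are the known contact transformations of evolution equations~\cite{Magadeev}.

More generally, let $\E$ be a single equation of order~$n'$ for one function, and suppose that it satisfies (I)--(III).
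Let $\theta^1$ have height~$k$, and let $\C_d$ be the span of the forms $X^iY^j\theta^1$ with $i+j\leqslant d$.
Counting parametric derivatives, we see that $\dim\C_d$ is the number of such pairs $(i,j)$ with $i<n'$.
The forms with $i<n$ have the distinct heights $k+i+nj$, and $\dim\C_d\leqslant k+nd+1$.
Letting $d$ grow gives $n'=n$, and then the forms with $i<n$ are a basis of~$\C_d$.
So all heights in $\C=\bigcup_d\C_d$ are at least~$k$, which forces $k=0$.
Thus $\theta^1$ is a multiple of~$\theta$.
The span of $\omega$ and the forms $i_Zd\omega$ with $\omega(Z)=0$ is then
the span of the differentials of the five first order jet variables of either equation.
The equivalence is therefore induced by a map of first order jets that preserves the contact form up to a factor.

\begin{corollary}
Every equivalence between a single equation for one function and a scalar evolution equation
of order $n\geqslant2$ is a contact transformation.
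\end{corollary}

\subsection{Effective verification}\label{SecAlg}

It remains to check~(I). This takes three steps, which use only differentiation and arithmetic in~$K$.

\emph{Step 1.}
The characteristic variety of a finitely generated $\D$-module does not depend on the choice of generators~\cite{Bjork}.
For~$\C$ it is the usual characteristic variety of~$\E$.
Under~(I) we have $\C\simeq\D/\D(Y-\sum h^kX^k)$, and the principal part of this operator is $-h^nX^n$.
So $\E$ must have exactly one complex characteristic direction, and this direction gives~$X$.
Permuting $y^1$ and~$y^2$ if necessary, we take $X=D_1+fD_2$ and $Y=D_2$.

\emph{Step 2.}
Order the terms $X^iY^j\theta^\alpha$ lexicographically by $(j,i,\alpha)$.
Since $YX=XY+(D_2f)Y$, the ring~$\D$ is a left Poincar\'e--Birkhoff--Witt ring for this order.
Over such a ring Buchberger's algorithm computes a finite Gr\"obner basis of any finitely generated
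submodule of a free module of finite rank~\cite{BGV}.
Let $G$ be such a basis for the relations of~$\C$.

If $\C$ is finitely generated over $R=K[X]$, it is generated by the forms $Y^j\theta^\alpha$ with $j$ less than some~$j'$.
Each $Y^{j'}\theta^\alpha$ is then the leading term of a relation.
Hence, for every~$\alpha$, the basis~$G$ must contain an element with a leading term $Y^{j_\alpha}\theta^\alpha$.
Suppose that it does, and let $J=\max j_\alpha$.
Reduction by~$G$ never raises the degree in~$Y$.
Therefore $\C$ is the $R$-module with the generators $Y^j\theta^\alpha$, $j\leqslant J$,
whose relations are those elements $Y^k\Gamma$, $\Gamma\in G$, that have degree at most~$J$ in~$Y$.

\emph{Step 3.}
The ring~$R$ is left and right Euclidean, so elementary transformations diagonalize this finite relation matrix~\cite{Jacobson}.
The diagonal form shows whether $\C$ is free of rank one over~$R$ and, if so, gives a generator~$\omega$.
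Expanding $Y\omega$ gives~$n$.

\smallskip

Call a system \emph{algebraic} if it is defined by a prime differential ideal over $\overline{\mathbb Q}(y^1,y^2)$,
given by a characteristic set.
For such a system the above steps and the tests (II) and~(III) are performed in a computable field,
and their outcome is unchanged by extending it to a field of meromorphic functions.
Suppose that all tests are passed, and fix an equation $u_t=H$.
Let $z$ be the tuple of coordinates occurring in $\tau$ and~$\omega$.
By Theorem~\ref{ThEvol} and Lemma~\ref{LemCoord}, the equivalences to $u_t=H$ are exactly the triples of functions $t(z)$, $x(z)$, $u(z)$ with
\[
(dt\wedge dx)(D_1,D_2)\ne0,\quad Xt=0,\quad \theta\wedge\omega=0,\quad \theta\ne0,\quad D_tu=H(t,x,u,\dots,D_x^nu),
\]
where $\theta$ is the form~\eqref{theta}.
For rational~$H$ this is a finite system of polynomial differential equations and inequations.
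Its coefficients are algebraic functions of finitely many coordinates,
and we adjoin the equations stating that $t$, $x$, $u$ depend on~$z$ only.
Differential elimination decides whether such a system is consistent,
and it is consistent if and only if it has a local complex analytic solution~\cite{Robertz,Seidenberg}.
We have proved the second result.

\begin{theorem}\label{ThDecide}
There is an algorithm which, given an algebraic system in two independent variables and
an evolution equation $u_t=H$ of order $n\geqslant2$ with $H$ rational over~$\overline{\mathbb Q}$,
decides whether they are equivalent over~$\mathbb C$.
\end{theorem}

\section{Equivalence to the KdV and mKdV equations}\label{SecKdV}

For the equations~\eqref{Standard} the elimination can be replaced by a few identities. We work over~$\mathbb R$.

\subsection{General systems}

Let $\E$ satisfy (I) with $n=3$ and~(II). Fix a generator~$\omega$ and a function~$t$ with $dt$ a nonzero multiple of~$\tau$.
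There are unique total fields $X$, $Y$ and functions $b$, $e$ such that
\begin{equation}\label{Normal}
Xt=0,\quad Yt=1,\quad (Y-e)\omega=(X+b)^3\omega.
\end{equation}
Indeed, the coefficients of $\omega_3$, $\omega_2$, $\omega_1$, $\omega_0$ successively determine
the scale of~$X$, the function~$b$, the multiple of~$X$ that can be added to~$Y$, and the function~$e$.
Since $[Y,X]t=0$, we can define functions $P$ and~$Q$ by
\begin{equation}\label{PQ}
[Y-e,X+b]=P(X+b)+Q,\quad\mbox{i.e.,}\quad [Y,X]=PX,\quad Q=Yb+Xe-Pb.
\end{equation}
Consider two further conditions.

\begin{description}
\item[(IV)]
There are 1-forms $\xi$ and $\beta$ with $\xi(X)=1$, $\xi(Y)=0$, $\beta(X)=b$, $\beta(Y)=-e$ and
\[
d\xi\equiv0,\quad d\beta\equiv0,\quad d\omega+\beta\wedge\omega\equiv\xi\wedge(X+b)\omega.
\]
\item[(V)]
$Q=XP$ and $\delta P=X(M\omega)$ for a function~$M$, where $\delta P=dP-(XP)\xi-(YP)\,dt$.
\end{description}

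The forms $\xi$ and~$\beta$ are prescribed up to contact forms.
The consequences $i_Xd\xi\equiv0$ and $i_Xd\beta\equiv0$ of~(IV) determine these contact forms uniquely, by division.
The function~$M$ is also found by division. Under (IV) and~(V) we define~$N$ by
\[
dM-M\beta\equiv(XM-bM)\xi+N\omega;
\]
its existence is shown below.

The only choices made are those of $\omega$ and~$t$.
Substitution in the definitions gives the following rules, in which unlisted objects are unchanged:
\begin{gather}\label{Rules}
\begin{split}
\omega\to\mu\omega\colon\quad
&b\to b-\frac{X\mu}\mu,\quad e\to e+\frac{Y\mu}\mu,\quad \beta\to\beta-\frac{d\mu}\mu,\quad M\to\frac M\mu,\quad N\to\frac N{\mu^2};\\
dt\to\eta(t)^3dt\colon\quad
&(X,b)\to\eta^{-1}(X,b),\quad (Y,e)\to\eta^{-3}(Y,e),\quad \xi\to\eta\xi,\\
&P\to\eta^{-3}(P-\eta_t/\eta),\quad Q\to\eta^{-4}Q,\quad (M,N)\to\eta^{-2}(M,N).
\end{split}
\end{gather}
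Thus (IV), (V) and the existence of~$N$ do not depend on these choices.

\paragraph{Meaning of (IV) and (V).}
For an equation
\begin{equation}\label{Semilinear}
u_t=u_3+F(t,x,u,u_1)
\end{equation}
with $\omega=\theta$ we have
\[
X=D_x,\quad Y=D_t-F_1D_x,\quad b=0,\quad e=F_0,\quad P=D_xF_1,\quad Q=D_xF_0,
\]
and (IV) holds with $\xi=dx+F_1dt$ and $\beta=-F_0\,dt$.

Conversely, assume~(IV).
The Poincar\'e lemma with the parameter~$t$ gives $\xi\equiv dx$ and $\beta\equiv d\mu/\mu$.
Replacing $\omega$ by~$\mu\omega$, we get $\beta\equiv0$, $b=0$, $X=D_x$ and $d\omega\equiv dx\wedge X\omega$.
So $\omega$ is closed on the level sets of $(t,x)$, and $\omega=du$ modulo $dt$, $dx$ for a function~$u$.
Being a contact form, $\omega$ coincides with~\eqref{theta}.
By Lemma~\ref{LemCoord} the system becomes $u_t=H$, and \eqref{Normal} gives $H_3=1$, $H_2=0$.
Hence \emph{{\rm(IV)} holds if and only if $\E$ is equivalent to an equation~\eqref{Semilinear},
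and any admissible function~$t$ can serve as its time variable.}

For~\eqref{Semilinear} we have $\delta P=X(F_{01}\omega+F_{11}X\omega)$, and $X$ is injective on~$\C$.
So the second part of~(V) says that $F_{11}=0$ and $M=F_{01}$.
The first part says that $F_0-D_xF_1$ depends only on~$t$. Therefore (V) is equivalent to
\begin{equation}\label{AB}
F=A(t,x,u)u_1+B(t,x,u),\qquad B_u-A_x=h(t).
\end{equation}
In this case $M=A_u$, and $N$ exists and equals~$A_{uu}$.
A change $u\to f(t)u+g(t,x)$ preserves the form~\eqref{Semilinear}, the conditions~\eqref{AB} and the value of~$A$.

\paragraph{The KdV equation.}
Consider the conditions
\begin{equation}\label{CondKdV}
\begin{split}
&M\ne0,\quad XM=bM,\quad YV-3\sigma V=X^3V+V^2,\\
&\mbox{where}\quad \sigma=\frac{YM}M+e-P,\quad V=P-\sigma.
\end{split}
\end{equation}
By~\eqref{Rules}, the functions $\sigma$ and~$V$ do not depend on~$\omega$. Under a change of~$t$,
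\begin{equation}\label{sigma}
\sigma\to\eta^{-3}(\sigma-\eta_t/\eta)
\end{equation}
and $V\to\eta^{-3}V$, and both sides of the third condition are multiplied by~$\eta^{-6}$.
So the conditions~\eqref{CondKdV} are invariant.

For~\eqref{AB}, the first two of them say that $A_u$ is a nonzero function of~$t$.
Taking $A$ as the new~$u$, we obtain
\[
u_t=u_3+uu_1+h(t)u+\Phi(t,x),\qquad M=1,\quad P=u_1,\quad e=u_1+h,\quad \sigma=h.
\]
In particular, $\sigma$ depends only on~$t$. By~\eqref{sigma} we can choose~$t$ so that $\sigma=0$,
and repeating the reduction with this~$t$ gives $h=0$. Then $V=u_1$ and
\[
YV-X^3V-V^2=\Phi_x.
\]
Thus the KdV equation satisfies~\eqref{CondKdV}.
Conversely, \eqref{CondKdV} gives $\Phi=\Phi(t)$.
This term is removed by $\tilde u=u-\psi$, $\tilde x=x+\int\psi\,dt$, where $\psi=\int\Phi\,dt$.

\paragraph{The mKdV equation.}
Consider instead the conditions
\begin{equation}\label{CondmKdV}
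\begin{split}
&\varepsilon N>0,\quad XN=2bN,\quad X\sigma=0,\quad (Y+e-P-\sigma)M=(X-b)^3M,\\
&\mbox{where now}\quad W=\frac{M^2}{2N},\quad \sigma=P-XW.
\end{split}
\end{equation}
Again $\sigma$ does not depend on~$\omega$ and obeys~\eqref{sigma}.
Under~\eqref{Rules} both sides of the fourth condition are multiplied by $\mu^{-1}$ or by~$\eta^{-5}$.
So the conditions~\eqref{CondmKdV} are invariant.

For~\eqref{AB}, the first two of them say that $\varepsilon A_{uu}$ is a positive function of~$t$.
Completing the square in~$A$, we obtain
\[
u_t=u_3+\big(\varepsilon u^2+\Psi(t,x)\big)u_1+\big(\Psi_x+h(t)\big)u+\Phi(t,x).
\]
Here $M=2\varepsilon u$, $W=\varepsilon u^2$, $\sigma=\Psi_x$, $e=P+h$ and $Yu=u_3+(\sigma+h)u+\Phi$, so that
\[
(Y+e-P-\sigma)M-X^3M=2\varepsilon(2hu+\Phi).
\]
Thus the mKdV equation satisfies~\eqref{CondmKdV}.
Conversely, $X\sigma=0$ allows us to choose~$t$ with $\sigma=0$ before the reduction, and the fourth condition gives $h=\Phi=0$.
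The remaining function $\Psi=\Psi(t)$ is removed by $\tilde x=x+\int\Psi\,dt$.

\paragraph{Reducing transformations.}
Consider the equations
\begin{equation}\label{Time}
d\lambda=\sigma\lambda\,dt,\quad \lambda\ne0,\qquad d\tilde t=\lambda^3dt,
\end{equation}
supplemented in the KdV and mKdV cases, respectively, by
\begin{gather}
d\tilde u=\lambda^{-2}\big(M\omega+V\xi+(X^2V)\,dt\big),\qquad d\tilde x=\lambda\xi-\lambda^3\tilde u\,dt,\label{TransKdV}\\
\tilde u=\pm\frac M{\lambda\sqrt{2|N|}},\qquad d\tilde x=\lambda(\xi-W\,dt).\label{TransmKdV}
\end{gather}
They are invariant under~\eqref{Rules} if $\lambda\to\lambda/\eta$, so it suffices to solve them for the standard equations.
There $\lambda$ is constant and $\tilde t=\lambda^3t+c_0$.
For the KdV equation, $\xi=dx+u\,dt$ and $\omega+u_1\xi+u_3\,dt=du$, which gives
$\tilde u=\lambda^{-2}u+c_1$ and $\tilde x=\lambda x-\lambda^3c_1t+c_2$.
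For the mKdV equation we get $\tilde u=\pm u/\lambda$ and $\tilde x=\lambda x+c_1$.
These maps are symmetries of the respective equations and include the identity.
Hence every solution is a reducing transformation, and every reducing transformation is a solution.
We have proved the main result.

\begin{theorem}\label{ThKdV}
A system is equivalent to the KdV equation if and only if it satisfies
{\rm(I)} with $n=3$, {\rm(II)}, {\rm(IV)}, {\rm(V)} and~\eqref{CondKdV}.
It is equivalent to the mKdV equation with the sign~$\varepsilon$ if and only if the same holds
with \eqref{CondmKdV} in place of~\eqref{CondKdV}.
All reducing transformations are given by the four quadratures \eqref{Time}, \eqref{TransKdV}
and by the three quadratures \eqref{Time}, \eqref{TransmKdV}, respectively.
\end{theorem}

The function~$t$ need not be known in advance.
Rescale $\tau$ and number the coordinates so that $\tau=dz^1+\sum_{i>1}g^idz^i$.
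Then $t_{z^i}=g^it_{z^1}$, so every derivative of~$t$ is a known linear combination of the derivatives
$t^{(k)}=\p^kt/\p(z^1)^k$, $k\geqslant1$.
The conditions of the theorem involve $t$ only through these derivatives,
and they hold for one choice of~$t$ if and only if they hold for all.
At a given point, a change $t\to T(t)$ assigns arbitrary values to finitely many~$t^{(k)}$, subject to $t^{(1)}\ne0$.
Hence the conditions hold if and only if they hold identically in the~$t^{(k)}$, regarded as indeterminates.
The same device applies to the quadratures once $\lambda$ is replaced by the unknown $\lambda^3t^{(1)}$,
which does not depend on the choice of~$t$.

\subsection{Third order evolution equations}

For an equation $u_t=H(t,x,u,u_1,u_2,u_3)$ with $H_3\ne0$, conditions (I) and~(II) hold automatically.
Take $\omega=\theta$. Comparing \eqref{Normal} with $D_t\omega=\sum H_kD_x^k\omega$ and using~\eqref{PQ}, we find
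\begin{gather*}
a=H_3^{1/3},\quad \ell=\frac{H_2-D_xH_3}{3H_3},\quad X=aD_x,\quad b=a\ell,\quad Y=D_t-cD_x,\\
c=H_1-X^2a-3bXa-3a(Xb+b^2),\quad e=H_0-X^2b-3bXb-b^3,\\
P=\frac{Ya+Xc}a,\quad Q=Yb+Xe-Pb.
\end{gather*}
Put also $\rho=1/a$ and $r=\rho_1-D_x\rho_2$, and let $\mathsf E=\sum_k(-D_x)^k\p_{u_k}$ be the Euler operator.

Suppose that (IV) holds.
The reduction to~\eqref{Semilinear} is then a contact transformation,
so $\xi$ and~$\beta$ are congruent to differentials of functions of $(t,x,u,u_1)$.
The total $x$-derivatives of these functions are $\rho$ and~$\ell$. Hence $H_{33}=0$ and $\mathsf E\rho=\mathsf E\ell=0$.
Conversely, $H_{33}=0$ implies that $\rho$ and~$\ell$ have order at most two.
Then $\mathsf E\rho=\mathsf E\ell=0$ makes them total derivatives of such functions,
and this gives $\xi$ and~$\beta$ with $d\xi\equiv d\beta\equiv0$.

If $\phi=D_x\chi(t,x,u,u_1)$, then $\chi_1=\phi_2$ and $\chi_0=\phi_1-D_x\phi_2$. Consequently,
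\[
\xi=\rho\,(dx+c\,dt)+r\omega+\rho_2D_x\omega,\qquad
\beta\equiv\ell\,dx+(\ell_1-D_x\ell_2)\omega+\ell_2D_x\omega.
\]
Since $d\omega\equiv dx\wedge D_x\omega$, we get
\[
d\omega+\beta\wedge\omega-\xi\wedge(X+b)\omega\equiv-\big(\ell_2+a(r-\rho_2\ell)\big)\,\omega\wedge D_x\omega.
\]
Thus (IV) is equivalent to
\begin{equation}\label{IV}
H_{33}=0,\quad \mathsf E\rho=0,\quad \mathsf E\ell=0,\quad r=\rho_2\ell-\rho\ell_2.
\end{equation}
Further, $\delta P=\sum_kP_kD_x^k\omega-(XP)(r\omega+\rho_2D_x\omega)$ and $X(M\omega)=(XM)\omega+aMD_x\omega$.
So (V) is equivalent to
\begin{equation}\label{V}
Q=XP,\quad P_k=0\ \ (k\geqslant2),\quad XM=P_0-rQ,\quad\mbox{where}\quad M=\rho\,(P_1-\rho_2Q).
\end{equation}
The coefficient of~$\omega$ in the definition of~$N$ gives
\[
N=M_0-(\ell_1-D_x\ell_2)M-r(XM-bM).
\]
Finally, $d\tilde x\equiv\lambda\xi$ gives $\p\tilde x/\p u_1=\lambda\rho_2$,
and the contact condition gives $\p\tilde u/\p u_1=\tilde u_{\tilde x}\,\p\tilde x/\p u_1$.

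\begin{corollary}\label{CorExplicit}
An equation $u_t=H(t,x,u,u_1,u_2,u_3)$ with $H_3\ne0$ is reduced by a contact transformation to the KdV (resp.\ mKdV) equation
if and only if it satisfies \eqref{IV}, \eqref{V} and \eqref{CondKdV} (resp.\ \eqref{CondmKdV}).
It is so reduced by a point transformation if and only if, in addition, $H_{23}=0$.
\end{corollary}

For an evolution equation the forms $D_x^k\omega$ are a basis at every point.
The proof of the corollary divides only by powers of $H_3$, by nonvanishing scale factors and by $M$ (resp.~$N$),
and it integrates only closed forms.
The corollary therefore also holds for smooth~$H$ near any point with $H_3\ne0$, the inequalities being imposed at that point.

\section{Examples on equivalence of equations and systems}\label{SecExamples}

\subsection{Equivalence to the standard equations}

\begin{example}
For class~\eqref{vcKdV} we have $X=-g^{1/3}D_x$, $b=0$, $Y=D_t+(fu+p+qx)D_x$ and
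\[
e=-fu_1-h,\quad P=\frac{g_t}{3g}-q-fu_1,\quad M=fg^{-1/3}.
\]
All conditions except the last one in~\eqref{CondKdV} hold identically.
Define $s$ by $gs=2q-h+f_t/f-g_t/g$. Then $\sigma=gs-q+g_t/(3g)$, $V=-fu_1-gs$ and
\[
YV-3\sigma V-X^3V-V^2=-g\Big(s_t-2gs^2+3qs-\frac fgk\Big).
\]
The vanishing of this expression is the first criterion of~\cite{PV}.

For class~\eqref{vcmKdV} we have $M=g^{-1/3}(2fu+k)$, $N=2fg^{-1/3}$ and $\sigma=g_t/(3g)-q$.
With $\varepsilon$ equal to the sign of~$fg$, only the last condition in~\eqref{CondmKdV} remains. It reads
\[
(2fu+k)\Big(\frac{f_t}f-\frac{g_t}g-2h+2q\Big)+k_t+kh-k\frac{f_t}f-2lf=0.
\]
Splitting with respect to~$u$ gives the second criterion of~\cite{PV}.
\end{example}

\begin{example}
For the equation $u_t=u_2^{-3}u_3-x^2u_1+xu$ we find
\[
\rho=u_2,\quad \ell=r=0,\quad c=-x^2-X^3x,\quad e=P=V=x,\quad M=-1,\quad \sigma=0.
\]
Since $YV=-c$, all conditions for the KdV equation hold.
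The quadratures give the Legendre transformation $\tilde t=t$, $\tilde x=u_1$, $\tilde u=xu_1-u$.
No point transformation reduces this equation to the KdV equation, because $H_{23}\ne0$.
\end{example}

\begin{example}\label{ExSystem}
Let $U=(w_t-w_{xxx}-w^2)/w_x$. The two fourth order equations
\[
D_xU=w,\qquad D_tU=w_{xx}+Uw
\]
for one function~$w$ form a system equivalent to the KdV equation.
The transformation is $u=U$, with the inverse $w=u_x$.
It has order three, so Theorem~\ref{ThKdV} covers more than contact transformations.
\end{example}

\subsection{Obstructions to evolution form}

The systems below are not equivalent to any scalar evolution equation of order $n\geqslant2$.
They show that none of the conditions (I)--(III) follows from the preceding ones.

\begin{example}
Keep only the first equation of Example~\ref{ExSystem}. Its only characteristic direction gives $X=D_x$.
The function $\Phi=D_tU-w_{xx}-Uw$ satisfies $D_x\Phi=0$, and on solutions it can be any function of~$t$.
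So the contact form $d\Phi-(D_t\Phi)\,dt$ is nonzero and is annihilated by~$X$. Hence (I) fails.
\end{example}

\begin{example}
Consider $u_t=X^3u$, where $X=D_x+uD_t$.
Its linearization is $D_t-X^3$ plus lower powers of~$X$, so (I) holds with $\omega=du-u_x\,dx-u_t\,dt$.
For $\tau_0=dt-u\,dx$ we have $i_Xd\tau_0=u_t\tau_0+\omega$.
Since $\omega$ has height zero, \eqref{tau} has no solution. Hence (II) fails.
\end{example}

\begin{example}
The potential KdV equation, together with the potential of the KdV energy, is
\[
v_t=v_{xxx}+\tfrac12v_x^2,\qquad w_x=v_{xx}^2-\tfrac13v_x^3,\qquad w_t=2v_{xx}v_{tx}-v_t^2.
\]
Let $\varphi_k$ and $\zeta$ be the contact forms of $D_x^kv$ and~$w$, and put $\omega=\zeta-2v_{xx}\varphi_1+2v_t\varphi_0$.
Then $D_x\omega=2v_{tx}\varphi_0$. So (I) holds with $X=D_x$ and $n=3$, and (II) holds with $\tau=dt$.
However, $d\omega=2\varphi_1\wedge\varphi_2$ modulo $dt$, $\omega$ and~$\varphi_0$. Hence (III) fails.
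\end{example}

\section{Conclusion}

Whether a system in two independent variables is the KdV or mKdV equation in other variables
can be settled by differentiation and algebraic operations, however high the order of the change of variables is.
The reason is that the module of contact forms of a scalar evolution equation determines
the direction~$D_x$ and the generator~$\omega$ up to factors.
The same fact makes equivalence to any rational scalar evolution equation of order at least two decidable for algebraic systems.

The results are local, and for general systems they concern generic points.
They do not cover noninvertible substitutions, such as the Miura map, or reciprocal transformations.
They do apply to any given potential system, as the last example shows.
For evolution systems with several components the generators of~$\C$ are no longer unique up to factors,
so a bound on the order of transformations would need a different argument.

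\begin{thebibliography}{99}\footnotesize\itemsep=0ex

\bibitem{AMP}
Aranda-Bricaire E., Moog C.H. and Pomet J.-B., A linear algebraic framework for dynamic feedback linearization,
{\it IEEE Trans. Automat. Control}, 1995, {\bf 40}, 127--132.

\bibitem{Bilge}
Bilge A.H., Classification of integrable evolution equations of the form $u_t=u_{xxx}+f(t,x,u,u_x,u_{xx})$, arXiv:solv-int/9605004.

\bibitem{Bjork}
Bj\"ork J.-E., {\it Rings of differential operators}, North-Holland, Amsterdam, 1979.

\bibitem{BL}
Boyko V.M. and Lokaziuk O.V., Group classification and equivalence of two classes of evolution equations of arbitrary order, arXiv:2611.21124.

\bibitem{BG}
Bryant R.L. and Griffiths P.A., Characteristic cohomology of differential systems II: Conservation laws for a class of parabolic equations,
{\it Duke Math.~J.}, 1995, {\bf 78}, 531--676.

\bibitem{BGV}
Bueso J.L., G\'omez-Torrecillas J. and Verschoren A., {\it Algorithmic methods in non-commutative algebra}, Kluwer, Dordrecht, 2003.

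\bibitem{Cartan}
Cartan \'E., Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes,
{\it Bull. Soc. Math. France}, 1914, {\bf 42}, 12--48.

\bibitem{CT}
Chrastinov\'a V. and Tryhuk V., Report on the absolute differential equations I, arXiv:1504.00342.

\bibitem{Grimshaw}
Grimshaw R., Slowly varying solitary waves. I. Korteweg--de Vries equation, {\it Proc. Roy. Soc. London A}, 1979, {\bf 368}, 359--375.

\bibitem{GK}
G\"urses M. and Karasu A., Variable coefficient third order Korteweg--de Vries type of equations,
{\it J.~Math. Phys.}, 1995, {\bf 36}, 3485; arXiv:solv-int/9411004.

\bibitem{HN}
Hesamiarshad M. and Nadjafikhah M., Contact equivalence problem for KdV-type equations, arXiv:1408.5875.

\bibitem{Jacobson}
Jacobson N., {\it The theory of rings}, American Mathematical Society, New York, 1943.

\bibitem{Kruglikov}
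Kruglikov B., Generalized Lie--B\"acklund theorem for Lie class $\omega=1$ overdetermined systems, arXiv:1205.2914.

\bibitem{Magadeev}
Magadeev B.A., On group classification of nonlinear evolution equations, {\it Algebra i Analiz}, 1993, {\bf 5}, no.~2, 141--156.

\bibitem{McMillan}
McMillan B.B., Geometry and conservation laws for a class of second-order parabolic equations I: Geometry, arXiv:1810.00458.

\bibitem{MSS}
Mikhailov A.V., Shabat A.B. and Sokolov V.V., The symmetry approach to classification of integrable equations,
in {\it What is integrability?}, Springer, Berlin, 1991, 115--184.

\bibitem{OBP}
Opanasenko S., Bihlo A. and Popovych R.O., Group analysis of general Burgers--Korteweg--de Vries equations, arXiv:1703.06932.

\bibitem{PV}
Popovych R.O. and Vaneeva O.O., More common errors in finding exact solutions of nonlinear differential equations.~I,
{\it Commun. Nonlinear Sci. Numer. Simulat.}, 2010, {\bf 15}, 3887--3899; arXiv:0911.1848.

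\bibitem{Robertz}
Robertz D., {\it Formal algorithmic elimination for PDEs}, Lecture Notes in Math., {\bf 2121}, Springer, Cham, 2014.

\bibitem{Seidenberg}
Seidenberg A., An elimination theory for differential algebra, {\it Univ. California Publ. Math. (N.S.)}, 1956, {\bf 3}, 31--65.

\bibitem{VKS}
Vaneeva O., Kuriksha O. and Sophocleous C., Enhanced group classification of Gardner equations with time-dependent coefficients, arXiv:1407.8488.

\bibitem{VP}
Vaneeva O. and Po\v sta S., Equivalence groupoid of a class of variable coefficient Korteweg--de Vries equations, arXiv:1604.06880.

\bibitem{Vinnichenko}
Vinnichenko O.O., Group classification of a class of generalized Korteweg--de Vries equations, arXiv:2611.18247.

\bibitem{WG}
Winternitz P. and Gazeau J.P., Allowed transformations and symmetry classes of variable coefficient Korteweg--de Vries equations,
{\it Phys. Lett.~A}, 1992, {\bf 167}, 246--250.

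\end{thebibliography}

\end{document}
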